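# Optimal Static Fields for a Levitated Nanomagnet: Sharp Limits of Spin Stabilized Magnetic Levitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-rotating nanomagnet can be levitated in a Ioffe–Pritchard trap thanks to the spin that carries its magnetization. We determine how far this mechanism reaches when the field may be any static solution of Maxwell's equations. The magnet cannot be held at a zero of the field or with its moment along the field. Below the anisotropy field, we find the optimal lower bound on the ratio of the Einstein–de Haas frequency $\omega_I$ to the Larmor frequency $\omega_L$. For a hard magnet without gravity, a stabilizing field exists if and only if $\omega_I/\omega_L>1+2\cos(\pi/7)\approx2.802$, compared with the known border $\omega_I/\omega_L\approx4$. With gravity, we determine the largest radius of a levitated hard magnet to within about 5%. Breaking the axial symmetry of the field also lowers the minimum spin of a Levitron by at least 17%.

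## I. Introduction

Earnshaw's theorem [1] forbids the static levitation of a permanent magnet. The Levitron evades it by spinning [2,3], and its linear stability in axially symmetric fields is known exactly [4,5]. Gov, Shtrikman and Thomas noted that electronic angular momentum might replace the mechanical spin [4]. Rusconi, Pöchhacker, Cirac and Romero-Isart established this for a single-domain sphere in a Ioffe–Pritchard field [6], see also [7]. They found an atom phase above the anisotropy field $B_{c2}$, and an Einstein–de Haas phase whose upper border is approximately $\omega_I=4\omega_L$. The same border appears in the later study of spheroids with dissipation [8].

These analyses fix the form of the field, so they do not separate the limits of the trap from the limits of the mechanism. In particular, Ref. [6] asks whether levitation is possible where the field vanishes.

In this article we optimize over all static fields. The results are listed in Table I. The necessary conditions come from sum rules for the normal frequencies and from eigenvalue interlacing. Power sums of characteristic roots are an established source of instability criteria for gyroscopic systems [9]. Here Maxwell's equations fix these sums well enough to give sharp constants. The sufficient conditions come from constructing fields.

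Section II sets up the model, and Sec. III derives the stability criterion for a general field. Section IV obtains the optimal borders. Section V concludes and lists what remains open.

**Table I.** Results. Here $B_0>0$ means that the moment is opposite to the field, $\chi=\omega_I/\omega_L$ and $h=B_0/B_{c2}$. The dimensionless weight $\Gamma/\Omega^2$ is defined in Sec. II.

| Setting | Result over all static fields | Symmetric traps (Sec. III C) |
|---|---|---|
| $B_0\le0$, any anisotropy | never stable | |
| $0\le h<1$, any gravity | $\chi>\tfrac12(3+\sqrt{5+4h})$, best possible | |
| hard magnet, no gravity | possible iff $\chi>1+2\cos(\pi/7)$ | $\chi\ge16/5$ |
| hard magnet, with gravity | $0.367\le\sup\Gamma/\Omega^2\le0.425$ | $\Gamma/\Omega^2\le1/4$ |

## II. Single-domain nanoparticle in a general static field

### A. Equations of motion

We use the model of Ref. [6]. A rigid sphere has radius $R$, volume $V$, mass $M$ and moment of inertia $I=2MR^2/5$. It carries a magnetic moment $\mu\mathbf m$, with $|\mathbf m|=1$, and a spin of magnitude $\mu/\gamma_0$. Its potential energy is

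$$-\mu\,\mathbf m\cdot\mathbf B(\mathbf r)-k_aV(\mathbf e\cdot\mathbf m)^2-M\mathbf g\cdot\mathbf r,$$

where $\mathbf e$ is the easy axis and $k_a>0$. We assume only that $\mathbf B$ is free of curl and divergence near the magnet.

Consider an equilibrium at $\mathbf r=0$, without rotation and with $\mathbf m=\mathbf e$. Take this direction as the third axis, which need not be vertical. Torque balance requires $\mathbf B(0)=(0,0,-B_0)$.

Let $u,q\in\mathbb R^2$ be the tilts of $\mathbf m$ and $\mathbf e$ multiplied by $\sqrt I$, and let $r$ be the displacement multiplied by $\sqrt M$. The rotation angle about $\mathbf e$ is cyclic and drops out. To second order the Lagrangian is

$$\mathcal L=\tfrac12\dot r^2+\tfrac12\dot q^2+\tfrac{\Omega}{2}\,u\cdot J\dot u-\tfrac12 r\cdot Kr-r\cdot Gu+\tfrac k2u^2-\tfrac\Lambda2(u-q)^2. \tag{1}$$

Here $J$ is a rotation by $\pi/2$, whose sense is immaterial, and

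$$\Omega=\omega_I=\frac{\mu}{\gamma_0I},\qquad k=\omega_I\omega_L,\qquad \Lambda=2\omega_I\omega_D,$$

with $\omega_L=\gamma_0B_0$ and $\omega_D=\gamma_0k_aV/\mu$. The field derivatives enter through

$$K_{ij}=-\frac\mu M\,\partial_i\partial_jB_3,\qquad T_{ij}=-\frac{\mu}{\sqrt{MI}}\,\partial_iB_j,$$

and the $3\times2$ matrix $G$ consists of the first two columns of $T$. We define

$$\chi=\frac{\Omega^2}{k},\qquad h=\frac k\Lambda=\frac{B_0}{B_{c2}},\qquad \Gamma=g\sqrt{M/I},$$

where $B_{c2}=2k_aV/\mu$.

A *hard* magnet is the limit $\Lambda\to\infty$, in which $q=u$ and $h=0$. This limit also describes any spinning symmetric top with a point dipole along its axis. In that case $I$ is the transverse moment of inertia, $k=\mu B_0/I$, and $I\Omega$ is the total axial angular momentum. All results for hard magnets therefore apply to the Levitron.

### B. Admissible fields

Maxwell's equations make $K$ and $T$ symmetric and traceless. Every such pair is realized by a field with a harmonic polynomial potential. Indeed, $\partial_3$ maps the seven-dimensional space of harmonic cubics, with a two-dimensional kernel, onto the five-dimensional space of harmonic quadratics.

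Force balance says that the third column of $T$ has length $\Gamma$. Its direction can be made vertical by rotating the whole apparatus.

Let $\sigma_1\ge\sigma_2$ be the singular values of $G$. They are compatible with force balance if and only if

$$\sigma_1-\sigma_2\le\Gamma\le\sigma_1+\sigma_2. \tag{2}$$

For necessity, symmetry and tracelessness give $\Gamma^2=\sigma_1^2+\sigma_2^2+2(T_{11}T_{22}-T_{12}^2)$. The bracket is a minor of $G$, so its modulus is at most $\sigma_1\sigma_2$. For sufficiency, take

$$T=\begin{pmatrix}\alpha&0&v\\0&\sigma_2&0\\v&0&-\alpha-\sigma_2\end{pmatrix},\qquad \alpha^2+v^2=\sigma_1^2.$$

Then $\Gamma^2=\sigma_1^2+\sigma_2^2+2\alpha\sigma_2$ sweeps the whole interval.

The spectrum of (1) is unchanged by $(K,G)\to(OKO^T,OGO')$ with orthogonal $O,O'$. We may thus treat $K$ as any traceless symmetric matrix and $G$ as any matrix obeying (2).

## III. Linear stability analysis

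### A. Characteristic polynomial

Normal modes of frequency $\omega$ are null vectors of

$$L(\omega)=\begin{pmatrix}K-x&G&0\\G^T&\Lambda-k+i\omega\Omega J&-\Lambda\\0&-\Lambda&\Lambda-x\end{pmatrix},\qquad x=\omega^2. \tag{3}$$

Eliminating $q$ turns the middle block into $-\xi+i\omega\Omega J$, where

$$\xi=k+\frac{\Lambda x}{\Lambda-x}.$$

For a hard magnet $\xi=k+x$, and $L$ denotes the resulting $5\times5$ matrix.

Let $d_1\le d_2\le d_3$ be the eigenvalues of $K$, and write

$$D(x)=\det(x-K)=x^3-px-d,$$

$$N(x)=\operatorname{tr}[G^T\operatorname{adj}(x-K)G]=n_0x^2+n_1x+n_2.$$

Here $p=\frac12\operatorname{tr}K^2$, $d=\det K$, $n_0=\sigma_1^2+\sigma_2^2$ and $n_1=\operatorname{tr}G^TKG$. Let $w$ be the cross product of the columns of $G$. Eliminating $r$ gives

$$F(x)=D(x)(\xi^2-\Omega^2x)-\xi N(x)+w\cdot(x-K)w. \tag{4}$$

The squared frequencies $x_i$ are the roots of a monic polynomial $P$. It is the quintic $F$ for a hard magnet, and the sextic $-(\Lambda-x)^2F/\Omega^2$ otherwise. For a Ioffe–Pritchard field, $P$ factorizes into the polynomials of Ref. [6].

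We call the equilibrium *stable* if all $x_i$ are positive, and we then label them in increasing order. A negative or nonreal root gives exponential growth. If zero roots are admitted, the borders derived below for $B_0>0$ hold with non-strict inequalities.

### B. Sum rules and root counting

Let $Q$ be the monic polynomial of the internal modes with the center of mass clamped. It is proportional to $\xi^2-\Omega^2x$ for a hard magnet, and to $(\Lambda-x)^2(\xi^2-\Omega^2x)$ otherwise. Denote its roots by $X_j$.

Expanding (4) at large $x$ gives

$$P=x^3Q\,[1-(p+\beta n_0)x^{-2}+O(x^{-3})],$$

with $\beta=1$ for a hard magnet and $\beta=(\Lambda-k)/\Omega^2$ otherwise. Hence

$$\sum x_i=\sum X_j,\qquad \sum x_i^2=\sum X_j^2+2(p+\beta n_0). \tag{5}$$

The first sum equals $\Omega^2-2k$ for a hard magnet. Otherwise it equals $2\Lambda+\delta^2$, with $\delta=(\Lambda-k)/\Omega$. It does not depend on the field derivatives.

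For real $\omega$ the matrix $L(\omega)$ is Hermitian. At large $\omega$ it has $n_\infty$ positive eigenvalues, where $n_\infty=0$ for a hard magnet and $n_\infty=1$ otherwise. This gives a counting rule:

> If a principal submatrix of $L(\omega)$, $\omega\ge0$, has $j$ positive eigenvalues, then $P$ has at least $j-n_\infty$ roots larger than $\omega^2$.

Indeed, $L(\omega)$ has at least $j$ positive eigenvalues by Cauchy interlacing [10]. At least $j-n_\infty$ of them must vanish at larger frequencies. The order of a zero of $\det L$ is at least the dimension of the kernel, so multiplicities are counted correctly.

### C. Diagonal fields and symmetric traps

Take $K=\operatorname{diag}(-a_1,-a_2,a_1+a_2)$, and let $G_{11}=\sigma_1$ and $G_{22}=\pm\sigma_2$ be the only nonzero entries of $G$. For a hard magnet, $P=(x-a_1-a_2)P_4$, with

$$P_4=f_1f_2-\Omega^2x(x+a_1)(x+a_2),\qquad f_j=(x+a_j)(x+k)-\sigma_j^2. \tag{6}$$

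The Ioffe–Pritchard trap and the axially symmetric Levitron have $a_1=a_2=a$ and $\sigma_1=\sigma_2=\sigma$. We call these traps *symmetric*. For them $P_4(\nu^2)=f(\nu)f(-\nu)$, where

$$f(\nu)=(\nu^2+a)(\nu^2-\Omega\nu+k)-\sigma^2 \tag{7}$$

is the quartic of Refs. [4–6]. Stability requires $a>0$ and four real roots $\nu_i$. As a benchmark, we show that for $k>0$ this implies

$$\chi\ge16/5,\qquad \Gamma\le2\sigma\le\Omega^2/4. \tag{8}$$

Use units with $\Omega=4$. Then $f'/4=\nu^3-3\nu^2+E\nu-a$, where $E=(k+a)/2$. Its roots are real by Rolle's theorem, and positive because the signs alternate. Hence $E\le3$, and Schur's inequality [11] gives $27-12E+9a\ge0$. It follows that $k=2E-a\le5$.

Next, Vieta's formulas give $\sigma^2\Omega^2=\prod_{i<j}(\nu_i+\nu_j)$. Every factor is positive, because $f$ decreases on $\nu\le0$ and $f(\nu)<f(-\nu)$ for $\nu>0$. Complementary factors add up to $\Omega$, so the product is at most $(\Omega^2/4)^3$. Both bounds in (8) are reached at $f=(\nu-1)^4$.

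## IV. Optimal stability borders

### A. Aligned magnets and field zeros

*If $B_0\le0$, the equilibrium is exponentially unstable unless $K=0$ and $G=0$.*

In the exceptional case there is no linear confinement. By (2), that case cannot occur under gravity.

For $k<0$, the internal block of $L$, obtained by deleting the rows and columns of $r$, is positive definite at $\omega=0$. At large $\omega$ it has $n_\infty$ positive eigenvalues. The number of eigenvalues that change sign equals the degree of $Q$. Therefore all $X_j$ are positive, and away from them the block has $n_\infty+\#\{j:X_j>\omega^2\}$ positive eigenvalues. By continuity the same count holds at $k=0$, with $X_j\ge0$.

Suppose that all $x_i\ge0$, and order the $X_j$ increasingly. The counting rule gives $x_{3+j}\ge X_j$. The first sum rule then forces $x_1=x_2=x_3=0$ and $x_{3+j}=X_j$. The second gives $p+\beta n_0=0$. Since $\beta>0$, both $K$ and $G$ vanish.

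This answers the question of Ref. [6] about field zeros in the negative. For aligned magnets it extends the adiabatic argument based on Wing's theorem [12] to the exact linear dynamics.

From now on $B_0>0$, and we choose units with $k=1$. Then $\Omega^2=\chi$ and $\Lambda=1/h$.

### B. A border valid in every field

*For $0\le h<1$, stability in any static field and for any $g$ requires*

$$\chi>\chi_1(h)=\frac{3+\sqrt{5+4h}}2. \tag{9}$$

*Conversely, every $\chi>\chi_1(h)$ is stable in some field for a suitable value of $\Gamma$.*

For a hard magnet $\chi_1=\varphi^2\approx2.618$, where $\varphi$ is the golden ratio.

**Location of the roots.** Assume stability and put $s=x_1+\dots+x_5$. We claim that

$$d_3\le x_5,\qquad d_2\le x_4,\qquad hs<1. \tag{10}$$

For a hard magnet this is the counting rule applied to the block $K-x$.

For finite $\Lambda$, evaluate the internal block at $x=\Lambda+\delta^2$. Its Schur complement on $u$ has eigenvalues

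$$\Omega\delta+\Lambda^2/\delta^2\pm\Omega\sqrt{\Lambda+\delta^2}.$$

Both are positive, because $\sqrt{\Lambda+\delta^2}<\delta+\Lambda/(2\delta)$ and $\Omega\delta<2\Lambda$. Thus $x_6>\Lambda+\delta^2$, and (5) gives $s<\Lambda$. The counting rule for the $(r,q)$ block gives $x_5\ge\min(d_3,\Lambda)$ and $x_4\ge\min(d_2,\Lambda)$. Since $x_5<\Lambda$, (10) follows.

The lists $(x_5,\dots,x_1,-s)$ and $(d_3,d_2,d_1,0,0,0)$ both sum to zero. By (10), the sum of the $j$ largest entries of the first is at least that of the second, for every $j$. So the first list majorizes the second. A strictly concave function then has a strictly smaller sum over the first list [11]. Applying this to $\ln(1+t\,\cdot)$ gives

$$\prod_{j=1}^3(1+td_j)>(1-ts)\prod_{i=1}^5(1+tx_i) \tag{11}$$

whenever $t\neq0$, $ts<1$ and $1+tx_5>0$. We also have $K\ge-s$.

**Necessity.** Let $0<h<1$ and $\bar h=1-h$. The first sum rule reads

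$$x_6=\frac2h+\frac{\bar h^2}{h^2\chi}-s.$$

At $x=\Lambda$, Eq. (4) gives $P(\Lambda)=-\Lambda^4D(\Lambda)/\chi$. Together with (11) for $t=-h$, this yields

$$\chi h^2(x_6-\Lambda)=\frac{\prod_j(1-hd_j)}{\prod_{i\le5}(1-hx_i)}>1+hs. \tag{12}$$

At $x=-1/\bar h$ the function $\xi$ vanishes. If $\bar hs<1$, then $K+1/\bar h$ is positive definite, and the $w$ term contributes a nonnegative amount to $P(-1/\bar h)$. Dropping it and using (11) for $t=\bar h$ gives

$$h^2(1+\bar hx_6)\ge\frac{\prod_j(1+\bar hd_j)}{\prod_{i\le5}(1+\bar hx_i)}>1-\bar hs. \tag{13}$$

If $\bar hs\ge1$, the inequality between the outer members is trivial. Substituting $x_6$ into (12) and (13), we find

$$\frac{\chi-1+h}{\chi(1+h)}<s<\frac{\chi-2+h}{1+\chi h}. \tag{14}$$

For a hard magnet, $s=\chi-2$ exactly, and evaluating (4) at $x=-1$ gives

$$\prod_i(1+x_i)=\chi(1-p+d)+w\cdot(1+K)w. \tag{15}$$

By (11) with $t=1$, this implies the left inequality of (14) for $h=0$.

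In both cases, comparing the outer members of (14) gives $\chi^2-3\chi+1-h>0$. Moreover $s>0$ gives $\chi>1$. This proves (9).

**Sharpness.** Take $K=\operatorname{diag}(-a,\theta a,(1-\theta)a)$ with $a>0$ and $0<\theta<1$. Let $G_{11}=\sigma$ be the only nonzero entry of $G$, so that $\Gamma=\sigma$. Two roots of $P$ are $\theta a$ and $(1-\theta)a$. The others solve $\Phi(x)=\sigma^2$, where

$$\Phi(x)=(x+a)\Big(\xi-\frac{\chi x}{\xi}\Big)=a+[1-a(\chi-1)]x+[a(\chi+h)-(\chi-1)]x^2+O(x^3).$$

At $a=1/(\chi-1)$ the linear coefficient vanishes, and the quadratic one is negative because $\chi>\chi_1$. For slightly smaller $a$, the function $\Phi$ first rises above $a$ and then falls below it. Choosing $\sigma^2$ slightly above $a$ produces two small positive roots.

A third root exists because $\Phi\to+\infty$ as $x\uparrow\Lambda$, or as $x\to\infty$ for a hard magnet. For finite $\Lambda$ there is a fourth, since $\Phi$ runs from $-\infty$ to $+\infty$ on $(\Lambda,\infty)$. All roots of $P$ are therefore positive.

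Since $\chi\propto1/(B_0R^2)$, Eq. (9) limits the radius at every bias below $B_{c2}$, whatever the trap. Above $B_{c2}$, the atom phase of Ref. [6] has no upper limit on the radius.

### C. Einstein–de Haas phase without gravity

*For a hard magnet and $g=0$, a stabilizing static field exists if and only if*

$$\chi>1+2\cos(\pi/7)=2.8019\ldots \tag{16}$$

In terms of $s=\chi-2$, the condition is $s>s_7$. Here $s_7=0.8019\ldots$ is the positive root of $s^3+2s^2-s-1$.

**An exact identity.** Assume stability. By (2), $\sigma_1^2=\sigma_2^2=y$. Thus $GG^T=y(1-\hat w\hat w^T)$ for a unit vector $\hat w$. With $\kappa=\hat w\cdot K\hat w\le d_3$, we have

$$n_0=2y,\qquad n_1=-y\kappa,\qquad w\cdot(x-K)w=y^2(x-\kappa).$$

Let $c_j$ be the elementary symmetric functions of the $x_i$. The coefficients of $x^3$ and $x^2$ in (4) give

$$p=1-c_2-2y,\qquad d=c_3+ps-y(2-\kappa). \tag{17}$$

In particular $y\le1/2$. Inserting (17) into (15) yields

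$$H(y,\kappa)=(s^2+s-1)(1-c_2)+(s+1)c_3-c_4-c_5, \tag{18}$$

where

$$H(y,\kappa)\equiv y\,[(s+2)(2s-\kappa)-y(1+\kappa)].$$

Suppose that $s\le s_7$. By (9), we then have $0.618<s<0.802$ and $s^2+s>1$. We derive a contradiction by bounding $H$ from both sides.

**Upper bound.** Put $z=(\sum x_i^2)^{1/2}$ and $\epsilon=s-z>0$. Then $z\ge s/\sqrt5$, $\epsilon<0.45$ and $c_2=\epsilon(s+z)/2\le s\epsilon$.

Newton's inequalities [11] give $c_2\le2s^2/5$ and $c_3\le c_2^2/(2s)\le sc_2/5$. Hence

$$H(y,\kappa)\le s^2+s-1+c_2\big[1-\tfrac45(s^2+s)\big]\le s^2+s-1+\frac{s\epsilon}5. \tag{19}$$

**Lower bound.** By (10), $z\ge x_5\ge d_3\ge\kappa$, so $D(z)\ge0$. Use (17) and drop the positive term $c_3$. With $y_s=s(2-s^2)/(2+3s)$, we obtain

$$\begin{aligned}y(2+2s+z)+y(z-\kappa)&\ge(s+z)(1-c_2)-z^3\\&=(2+2s+z)\,y_s-\epsilon\Big[1-\frac{s^2+z^2}2-y_s\Big].\end{aligned}$$

In our range $0.24<y_s<1/2$, $(s^2+z^2)/2>0.22$ and $2+2s+z>3.5$. The square bracket is thus smaller than $(2+2s+z)/6$. Therefore

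$$y(z-\kappa)\ge(y_1-y)(2+2s+z),\qquad y_1\equiv y_s-\frac\epsilon6>0.16. \tag{20}$$

Now $H(y,\kappa)=H(y,z)+y(z-\kappa)(s+2+y)$. For $0\le y\le1/2$, we also have

$$0\le s^2+s-1\le\partial_yH(y,z)\le2s(s+2).$$

If $y\ge y_1$, monotonicity gives $H(y,\kappa)\ge H(y_1,z)$. If $y<y_1$, the same conclusion follows from (20) and the upper bound on $\partial_yH$.

Next,

$$\begin{aligned}H(y_1,z)-H(y_s,s)&\ge\epsilon\Big\{y_1(s+2)-\tfrac16\big[s(s+2)-(1+s)(y_s+y_1)\big]\Big\}\\&\ge\epsilon\Big\{0.16(s+2)-\tfrac16\big[s(s+2)-0.4(1+s)\big]\Big\}>\frac{s\epsilon}5.\end{aligned} \tag{21}$$

For the last step, the braces minus $s/5$ decrease with $s$ and exceed $0.03$ at $s=0.802$.

Equations (19) and (21) give $H(y_s,s)<s^2+s-1$. However, direct expansion shows that

$$s^2+s-1-H(y_s,s)=\frac{(1+s)(s^3+2s^2-s-1)(s^3+s^2+4)}{(2+3s)^2}.$$

The right side is not positive for $s\le s_7$. This contradiction proves that (16) is necessary.

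**Construction.** For $\chi>4$, a symmetric trap with $0<a<\sigma^2$ and small $\sigma$ suffices. The quartic (7) then has two small real roots of opposite sign, and two real roots near those of $\nu^2-\Omega\nu+1$.

For $s_7<s\le2$, take $\mathbf B=\nabla\psi$ with

$$\psi=-B_0r_3+\frac{B'}2(r_1^2-r_2^2)+\frac{M}{2\mu}\,r_3\Big[a_1r_1^2+a_2r_2^2-\frac{a_1+a_2}3r_3^2\Big], \tag{22}$$

in unscaled coordinates. This is a Ioffe–Pritchard field with unequal transverse curvatures. With $\kappa=a_1+a_2$, $m=a_1a_2$ and $y=\mu^2B'^2/(MI)$, Eq. (6) becomes

$$P_4=x^4-(s-\kappa)x^3+(1-s\kappa+m-2y)x^2+[\kappa-sm-y(2+\kappa)]x+m-y\kappa+y^2.$$

We require $P_4$ to have the roots $\eta$, $2\eta$, $3\eta$ and $s-\kappa-6\eta$, for small $\eta>0$. The $x^3$ coefficient matches automatically. The next two coefficients determine $m$ and $y$ as continuous functions of $\kappa$ and $\eta$. At $\eta=0$ these are

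$$y=\frac{\kappa+s-s^2\kappa}{2+2s+\kappa},\qquad m=2y+s\kappa-1.$$

The constant coefficient leaves one equation, $\mathcal R_\eta(\kappa)=0$, where

$$\mathcal R_0=m-y\kappa+y^2=y^2+(2-\kappa)y+s\kappa-1.$$

On the interval $0\le\kappa\le\min(s,1/s)$ we have $y>0$, and $\mathcal R_0$ changes sign:

- At $\kappa=0$ we have $y\le1/3$, so $\mathcal R_0<0$.
- If $s\ge1$, then $\mathcal R_0(1/s)=y^2+(2-1/s)y>0$.
- If $s_7<s<1$, then $\mathcal R_0(s)=(s^3+2s^2-s-1)(s^3+s^2+4)/(2+3s)^2>0$.

At any zero of $\mathcal R_0$ we have $\kappa^2/4-m=(y-\kappa/2)^2$. This is strictly positive, since otherwise the $x$ coefficient of $P_4$ would be $-(s+2)\kappa^2/4\ne0$.

For small $\eta>0$ the sign change persists, and the zeros of $\mathcal R_\eta$ lie near those of $\mathcal R_0$. At such a zero $y>0$, $0<\kappa<s-9\eta$ and $m<\kappa^2/4$. Thus $a_1$, $a_2$ and $B'$ are real, and all five roots of $P$ are positive. This completes the proof of (16).

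Let $\rho_M=M/V$ and $\rho_\mu=\mu/V$. For a non-rotating hard sphere, the exact size limit is

$$R<\sqrt{\frac{5\rho_\mu}{2\,[1+2\cos(\pi/7)]\,\gamma_0^2\rho_MB_0}}. \tag{23}$$

This is $1.19$ times the radius $R_c$ of Ref. [6]. Equivalently, a given magnet tolerates a bias that is 43% larger. By (8), no symmetric trap is stable for $\chi<3.2$.

### D. Levitation against gravity

Let $c_*$ be the supremum of $\Gamma/\Omega^2$ over all stable configurations of a hard magnet, with any bias and any field.

*We have*

$$0.367\le c_*\le\sqrt2\,\varphi^{-5/2}<0.425, \tag{24}$$

*and every value $\Gamma/\Omega^2\le0.367$ is attained.*

**Upper bound.** By (2), $\Gamma^2\le2n_0$. It suffices to show that $n_0<\varphi^{-5}(s+2)^2$, where $s=\chi-2>1/\varphi$.

The $x^3$ coefficient of (4) gives $n_0=1-c_2-p\le1$, which settles the case $s\ge4/3$. If $d_1<-1$, then $p\ge3d_1^2/4>3/4$, so $n_0<1/4$ and the claim again holds.

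In the remaining case $1+K\ge0$, and (15) gives

$$(s+2)\,n_0\le\prod_i(1+x_i)-(s+2)(c_2+d). \tag{25}$$

Put $A=x_4+x_5$ and $b=x_4x_5$. Let $Y,E_2,E_3$ be the elementary symmetric functions of $x_1,x_2,x_3$. Then

$$c_2=b+AY+E_2,\qquad \prod_i(1+x_i)=(1+A+b)(1+Y+E_2+E_3).$$

Equation (10) gives $d\ge-bA$. Since $Y\le3s/5<4/5$, we also have $E_3\le E_2$ and $E_2+E_3\le Y$. The right side of (25) is therefore at most

$$1+s+b\,[(s+2)A+2Y-s-1]-s(AY+E_2)\le1+s+\frac{s^2}4(s^2+s-1).$$

Here we used $A+Y=s$ and $b\le s^2/4$.

Finally, consider

$$\Psi(s)=\varphi^{-5}(s+2)^3-1-s-\frac{s^2}{4}(s^2+s-1).$$

Its second derivative is negative at $s=1/\varphi$ and decreases from there. Moreover $\Psi(1/\varphi)=0$ and $\Psi(4/3)>0.06$. By concavity $\Psi>0$ on $(1/\varphi,4/3]$, which proves the upper bound.

**Lower bound.** Use the diagonal fields (6), with $k=1$ and $\sigma_2^2=a_2$. Then $f_2=x(x+1+a_2)$, so $P_4=x^4$ exactly when

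$$(x+1+a_2)f_1=x^3+\chi(x+a_1)(x+a_2).$$

Comparing the $x^2$ coefficients and the values at $x=-1-a_2$ and $x=-a_1$, this holds if

$$a_1=\chi-2-a_2,\qquad \chi^2-(3+2a_2)\chi+(1+a_2)^3=0,\qquad \sigma_1^2=\frac{a_1^3}{1+a_2-a_1}.$$

Choose $a_2=0.12$ and the larger root $\chi=2.72430$. Then $a_1=0.60430$, $\sigma_1=0.65415$ and $\sigma_2=0.34641$. These values give

$$(\sigma_1+\sigma_2)/\chi>0.3672,\qquad (\sigma_1-\sigma_2)/\chi<0.114.$$

This point is marginal, so we must show that it borders stable ones. At fixed $\chi$, the derivatives of $P_4$ with respect to $\sigma_1^2,\sigma_2^2,a_1,a_2$ span the same space as $f_1$ and the three polynomials

$$x(x+1+a_2),\qquad x[(x+1)(x+1+a_2)-\chi(x+a_2)],\qquad x[f_1-\chi(x+a_1)].$$

We have $f_1(0)=a_1-\sigma_1^2\neq0$. The two square brackets are monic quadratics, and at $x=-1-a_2$ they take the different values $2.72\ldots$ and $1.03\ldots$. The four derivatives are therefore linearly independent.

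By the inverse function theorem, an arbitrarily small change of parameters gives $P_4$ four distinct positive roots. The fifth root $a_1+a_2$ stays positive. By (2), this stable spectrum is available for every $\Gamma/\Omega^2\in[0.12,0.367]$.

Smaller values are covered by (7) with $(\Omega,k,a,\sigma^2)=(10,30,5,126)$. Its roots are $1,2,3,4$, and $2\sigma/\Omega^2>0.22$. This completes the proof of (24).

**Consequences.** The supremum of the radii at which a non-rotating hard sphere can be levitated satisfies

$$R_{\max}^3=c_*\Big(\frac52\Big)^{3/2}\frac{\rho_\mu^2}{\gamma_0^2\rho_M^2\,g}. \tag{26}$$

Equation (24) fixes $R_{\max}$ to about 5%. For the value $\rho_\mu/(\gamma_0\rho_M)=\hbar/(50\,\text{amu})$ of Ref. [6], it lies between about $0.62$ and $0.65\ \mu$m on Earth. This presumes that the sphere remains uniformly magnetized, and it requires a bias of order $10^{-8}$ T.

For a Levitron, the infimum of the angular momentum needed for levitation is $(gM^{1/2}I^{3/2}/c_*)^{1/2}$. By (8), axially symmetric fields replace $c_*$ by at most $1/4$. Breaking the symmetry therefore lowers the required spin by at least 17%.

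## V. Conclusions

We have extended the linear stability analysis of a levitated nanomagnet from one trap to all static fields. Levitation requires a nonzero field opposite to the moment. Below the anisotropy field it also requires the sharp condition (9). For a hard magnet without gravity the exact condition is (16), and the field (22) approaches this border.

The roots in our constructions can be made simple by an arbitrarily small change of parameters. Linear stability then survives small field errors, and the hard-magnet constructions survive a large but finite anisotropy.

Two optimization problems remain open. We have not found the exact value of $c_*$ within the interval (24). Nor have we found the exact border at $g=0$ for finite anisotropy, where (9) gives a lower bound.

Our results concern equilibria of the center of mass with the moment along the easy axis, and they say nothing about orbiting states [13]. As in Ref. [6], stability is linear and dissipation is neglected. The stable regions are thin near the optimal borders, so their lifetimes under the damping mechanisms of Ref. [8] need a separate study.

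## References

1. S. Earnshaw, Trans. Cambridge Philos. Soc. **7**, 97 (1842).
2. M. V. Berry, Proc. R. Soc. Lond. A **452**, 1207 (1996).
3. M. D. Simon, L. O. Heflinger, and S. L. Ridgway, Am. J. Phys. **65**, 286 (1997).
4. S. Gov, S. Shtrikman, and H. Thomas, Physica D **126**, 214 (1999); arXiv:physics/9803020.
5. H. R. Dullin and R. W. Easton, Physica D **126**, 1 (1999).
6. C. C. Rusconi, V. Pöchhacker, J. I. Cirac, and O. Romero-Isart, Phys. Rev. B **96**, 134419 (2017); arXiv:1701.05410.
7. C. C. Rusconi, V. Pöchhacker, K. Kustura, J. I. Cirac, and O. Romero-Isart, Phys. Rev. Lett. **119**, 167202 (2017); arXiv:1703.09346.
8. K. Kustura, V. Wachter, A. E. Rubio López, and C. C. Rusconi, Phys. Rev. B **105**, 174439 (2022); arXiv:2106.14858.
9. P. Birtea, I. Caşu, and D. Comănescu, *Instability conditions for circulatory and gyroscopic conservative systems*, arXiv:1112.1192.
10. R. A. Horn and C. R. Johnson, *Matrix Analysis* (Cambridge University Press, 1985).
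11. G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities*, 2nd ed. (Cambridge University Press, 1952).
12. W. H. Wing, Prog. Quantum Electron. **8**, 181 (1984).
13. S. S. Zub, *Orbitron. Part II. Magnetic levitation*, arXiv:1307.2543.
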